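# Effective energy from a single mean back relaxation curve: Exact relation for arbitrary memory

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mean back relaxation (MBR) is computed from passive trajectories, whereas the effective energy, which measures the violation of the fluctuation dissipation theorem, requires the response to a force. Knotz *et al.* reported a linear relation between the two, with a slope calibrated by optical tweezers, and derived it for a Gaussian model with two relaxation modes. We replace it by an exact relation that needs no calibration. We consider an overdamped linear medium with arbitrary memory, driven by an active force of any statistics with a Lorentzian or $\omega^{-2}$ spectrum. If the relaxation spectrum is continuous, as for power law rheology, one cutoff-averaged MBR curve at any one conditioning time determines the effective energy at all frequencies. The response function follows from an explicit formula. For $\omega^{-2}$ driving we obtain three further results. The averaged MBR has at most one maximum in time, for any memory. With finitely many modes uniqueness can fail, and we find the exact set of compatible media. At fixed cutoff and weak activity the linear relation holds, and the magnitude of its slope decreases strictly with the cutoff if the force performs independent steps.

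## I. Introduction

The interior of a cell is viscoelastic and is constantly stirred by molecular motors. Both its mechanics and its activity change with the state of the cell [1,2], so one would like to measure them separately. Tracking an embedded particle is the simplest experiment available, but the trajectory mixes the two.

In equilibrium this problem does not arise. Passive microrheology [3] obtains the response function $\chi$ from the power spectral density $C$ through the fluctuation dissipation theorem (FDT) [4],

$$C(\omega)=\frac{2k_BT\chi''(\omega)}{\omega}.\tag{1}$$

In active systems, the departure from Eq. (1) is expressed by the effective energy [5,6],

$$E_{\rm eff}(\omega)=\frac{\omega C(\omega)}{2\chi''(\omega)},\tag{2}$$

and finding it normally requires applying a force to the particle.

Muenker *et al.* [7] observed that, in cells, the amplitude $E_0$ of $E_{\rm eff}-k_BT$ is linear in the long time value of a passive observable, the mean back relaxation (MBR). Knotz *et al.* [8] extended this observation to a range of conditioning times $\tau$. They also derived it, for MBR close to $\frac12$, in a Gaussian "random horse and cart" (RHC) model with two relaxation modes. The relation yields one number, and its slope must be calibrated by active measurements. Its dependence on the cutoff length $l$ was left open. Later work [9] used the time antisymmetric part of MBR to bound entropy production, and found that this bound follows the trend of $E_0$.

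Some assumption is needed to do better. If both memory and noise are unrestricted, the response cannot be deduced from a scalar correlation function, and a scalar Gaussian trajectory always has an equilibrium description [10,11].

Here we show that two common assumptions suffice: the medium is linear and overdamped, and the active force has a Lorentzian spectrum, including the limit $\omega^{-2}$. The memory remains an arbitrary unknown function. For a continuous relaxation spectrum, a single MBR curve then determines $E_{\rm eff}(\omega)/k_BT$ exactly. This holds at any activity and any $\tau$, and even for Gaussian, time reversible trajectories.

Section II recalls MBR and introduces its average over $l$. Section III defines the model and classifies the shapes of MBR. Section IV contains the relation to the effective energy, and Section V treats the dependence on $l$. Derivations are collected in Appendix A.

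## II. Mean Back Relaxation: Definition and previous work

Let $x(t)$ have stationary increments with zero mean and mean squared displacement (MSD) $\Delta x^2(t)$. With the past displacement $d=x(0)-x(-\tau)$ and the future displacement $b=x(t)-x(0)$, MBR is [7,12]

$${\rm MBR}(\tau,t,l)=-\frac{1}{Z(l)}\Big\langle \frac bd\,\theta(|d|-l)\Big\rangle,\qquad Z(l)=\langle\theta(|d|-l)\rangle .\tag{3}$$

For Gaussian processes, Knotz and Krüger [12] showed that MBR is independent of $l$ and can be written in terms of the MSD. Their formula holds for every process after an average over the cutoff. Since $\int_0^\infty 2l\,\theta(|d|-l)\,dl=d^2$, the weight $2lZ(l)/\Delta x^2(\tau)$ is normalized, and

$$M(\tau,t)\equiv\int_0^\infty\! dl\,\frac{2lZ(l)}{\Delta x^2(\tau)}\,{\rm MBR}(\tau,t,l)=-\frac{\langle bd\rangle}{\langle d^2\rangle}=\frac12\left(1-\frac{\Delta x^2(t+\tau)-\Delta x^2(t)}{\Delta x^2(\tau)}\right).\tag{4}$$

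Sections III and IV use $M$, and therefore do not assume Gaussian statistics.

## III. Mean Back Relaxation: Model with arbitrary memory

### A. Model

The probe responds linearly to forces. Its response function and the Laplace transform are

$$\chi(t)=\int\rho(d\lambda)\,e^{-\lambda t},\qquad \hat\chi(s)=\int\frac{\rho(d\lambda)}{s+\lambda},\tag{5}$$

with $\chi(\omega)=\hat\chi(-i\omega)$. The relaxation spectrum $\rho$ is any nonzero positive measure on $0<\lambda<\infty$ with $\hat\chi(1)<\infty$. This covers all stable networks of overdamped particles with reciprocal linear couplings, as well as power law media. We write $J(t)=\int_0^t\chi$ for the creep function, with $J=0$ at negative times.

The probe feels thermal noise, which by itself obeys Eq. (1), and an active force $f$ that is uncorrelated with this noise. The spectrum of $f$ is $\sigma^2/(\omega^2+a^2)$, with $\sigma>0$ and $a\ge0$. Thus

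$$C(\omega)=\frac{2k_BT\chi''(\omega)}{\omega}+\frac{\sigma^2|\chi(\omega)|^2}{\omega^2+a^2}.\tag{6}$$

We assume that $\Delta x^2(t)=\frac2\pi\int_0^\infty C(\omega)(1-\cos\omega t)\,d\omega$ is finite, which is automatic for $a>0$.

The case $a>0$ describes forces with persistence time $1/a$, such as motors that switch on and off [13]. The case $a=0$ is the $\omega^{-2}$ spectrum reported for cells [2,14]. The RHC model of Ref. [8] has two modes, $a=0$ and $\sigma^2=2k_2^2D_q$, where $k_2$ is the stiffness of the trap and $D_q$ its diffusion coefficient. The stepping horse of Ref. [9], with a uniformly random phase, also has $a=0$.

### B. Mean squared displacement

We absorb the activity into the response by defining

$$p=\frac{\sigma^2}{(k_BT)^2},\qquad \varrho=p\,k_BT\rho,\qquad K(s)=p\,k_BT\hat\chi(s).\tag{7}$$

The analysis rests on the function

$$F(s)=s-\frac{a^2}{s}-K(s).\tag{8}$$

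For $s>0$, $F$ increases strictly and without bound, and it is negative as $s\downarrow a$. It therefore has exactly one positive zero $s_0$, and $s_0>a$. We call $s_0$ the *crossover rate*. For $a=0$ it solves $\sigma^2\hat\chi(s_0)/s_0=k_BT$, so it marks the time scale on which the active work reaches the thermal energy.

With $e_\lambda(t)=(1-e^{-\lambda t})/\lambda$ and $e_0(t)=t$, the MSD is (Appendix A 1)

$$p\,\Delta x^2(t)=2\int\varrho(d\lambda)\left[e_\lambda(t)+\lambda K(\lambda)\,\frac{e_a(t)-e_\lambda(t)}{\lambda^2-a^2}\right].\tag{9}$$

The integrand is continued continuously at $\lambda=a$.

### C. Dependence on $t$ and $\tau$

For $a=0$, Eqs. (4) and (9) give

$$M(\tau,t)=\frac{1}{p\,\Delta x^2(\tau)}\int\varrho(d\lambda)\,F(\lambda)\,e_\lambda(\tau)\,e_\lambda(t).\tag{10}$$

Modes faster than $s_0$ thus contribute positively to MBR, and slower modes contribute negatively. There is only one change of sign, however complicated the memory.

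It follows (Appendix A 1) that $M$, as a function of $t$, is either monotonic or rises to a single maximum and then falls. At fixed $t$, it changes sign at most once as $\tau$ grows, from positive to negative. The three shapes found for two modes in Ref. [8] are therefore the only possible ones for any memory. The three MSD regimes of that work correspond to $s_0$ lying below, between or above the two rates.

## IV. MBR and effective energy

### A. Linear relation and its slope

We first generalize the relation of Ref. [8]. For $a=0$ and $J(\infty)<\infty$, the long time diffusion coefficient obeys $2D_\infty=\sigma^2J(\infty)^2$, and $1-2M(\tau,\infty)=2D_\infty\tau/\Delta x^2(\tau)$. Inserting $\Delta x^2(\tau)=2k_BTJ(\tau)+\mathcal O(\sigma^2)$ yields, with $M=M(\tau,\infty)$,

$$\sigma^2=\frac{2k_BTJ(\tau)}{\tau J(\infty)^2}\,(1-2M)+\mathcal O\big((1-2M)^2\big).\tag{11}$$

For a given medium, $E_{\rm eff}-k_BT$ is proportional to $\sigma^2$. Equation (11) is thus the linear relation for arbitrary memory, and for two modes it reproduces the slope of Ref. [8]. The slope contains the unknown creep function, which is why it has to be calibrated. We now remove this need.

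### B. Effective energy from the power spectrum

Equation (6) is a nonlinear and nonlocal equation for $\chi$, because it contains both $\chi''$ and $|\chi|^2$. It can nevertheless be solved in closed form. Define

$$L(\omega)=\frac{p\,\omega^2C(\omega)}{\omega^2+a^2}.\tag{12}$$

**Result 1.** *Every model of Section III A obeys the sum rule*

$$\int_0^\infty\ln\big[1+L(\omega)\big]\,d\omega=2\pi(s_0-a).\tag{13}$$

*Its response function is, for ${\rm Re}\,s>0$,*

$$p\,k_BT\,\hat\chi(s)=\frac{s^2-a^2}{s}-\frac{(s+a)^2}{s}\,\frac{s-s_0}{s+s_0}\,\exp\left[\frac s\pi\int_0^\infty\frac{\ln[1+L(u)]}{s^2+u^2}\,du\right].\tag{14}$$

*Its effective energy is*

$$\frac{E_{\rm eff}(\omega)}{k_BT}=\frac{L(\omega)}{2\big[\sqrt{1+L(\omega)}\,\cos\varphi(\omega)-1\big]},\tag{15}$$

*with the phase*

$$\varphi(\omega)=2\arctan\frac{s_0}{\omega}-2\arctan\frac a\omega+\frac\omega\pi\,{\rm P}\!\!\int_0^\infty\frac{\ln[1+L(u)]}{u^2-\omega^2}\,du.\tag{16}$$

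The derivation (Appendix A 2) completes the square in Eq. (6). It then uses the Poisson–Jensen argument familiar from Bode's sensitivity integral in control theory [15].

For given $C$ and $a$, the left side of Eq. (13) increases strictly with $p$, so $s_0$ fixes $p$. The passive spectrum and the two rates $a$ and $s_0$ therefore determine the whole response function. As a check, take $a=0$ and $p\to0$ at fixed integrable $C$. Equation (14) then becomes the equilibrium formula $k_BT\hat\chi(s)=\frac1\pi\int_0^\infty u^2C(u)/(s^2+u^2)\,du$.

### C. Continuous spectra: One MBR curve suffices

It remains to find the two rates. Fix any $\tau>0$ and consider the increments of the MBR curve,

$$\Delta_n=M\big(\tau,(n+1)\tau\big)-M(\tau,n\tau),\qquad n=0,1,2,\dots\tag{17}$$

These require only a trajectory sampled at intervals $\tau$. For trial values $0\le y_2\le y_1\le1$, set

$$B_n=\Delta_{n+2}-(y_1+y_2)\Delta_{n+1}+y_1y_2\Delta_n.\tag{18}$$

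Let $\mathcal A_N$ be the set of pairs $(y_1,y_2)$ for which the Hankel matrix $(B_{i+j})_{i,j=0}^N$ is positive semidefinite. These sets are nested, and each is computed from finitely many MBR values. The following is our main result.

**Result 2.** *For every model of Section III A and every $N$, the pair $(e^{-a\tau},e^{-s_0\tau})$ lies in $\mathcal A_N$.*

*Suppose that the support of $\rho$ contains an interval around $s_0$ and an interval around $a$ (for $a=0$, an interval starting at zero). Then the sets $\mathcal A_N$ shrink to this single pair. The increments $\Delta_n$ also determine $C(\omega)/\Delta x^2(\tau)$. Hence all models of Section III A that share this MBR curve have the same $E_{\rm eff}(\omega)/k_BT$, given by Eqs. (13), (15) and (16).*

The proof is in Appendix A 3. Neither the temperature nor the length unit of the trajectory is needed for $E_{\rm eff}/k_BT$. If both are known, Eqs. (7) and (14) also give $\sigma$ and $\chi$ in absolute units.

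The condition on the support holds whenever $\rho$ has a positive density. An example is the fractional Kelvin–Voigt form used for the cytoplasm [1], $\hat\chi=1/(c_1s^\alpha+c_2s^\beta)$ with $0<\alpha<\beta\le1$. For $a=0$, a finite MSD requires $\alpha<\frac12$.

If $a=0$ is known, simple bounds are available for any $\rho$, because

$$\Delta_{n+1}\le e^{-s_0\tau}\Delta_n.\tag{19}$$

The rate $\tau^{-1}\ln(\Delta_n/\Delta_{n+1})$ is thus an upper bound on $s_0$ where MBR rises, and a lower bound where it falls. Equation (13) turns these into bounds on the activity $\sigma^2$.

### D. Example: Power law medium

Let $a=0$ and $\hat\chi\propto s^{-\alpha}$ with $0<\alpha<\frac12$. Then $K(s)=s_0^{1+\alpha}s^{-\alpha}$ and $\varrho(d\lambda)\propto\lambda^{-\alpha}d\lambda$. Equation (6) gives

$$\frac{E_{\rm eff}}{k_BT}=1+\frac{(s_0/\omega)^{1+\alpha}}{2\sin(\pi\alpha/2)}.$$

For $\tau\to0$, the maximum of Eq. (10) lies at the time $t_{\max}$ where $\int_0^\infty\lambda^{-\alpha}F(\lambda)e^{-\lambda t}d\lambda$ vanishes. This means $(s_0t_{\max})^{1+\alpha}=\Gamma(2-\alpha)/\Gamma(1-2\alpha)$, so that

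$$\frac{E_{\rm eff}(\omega)}{k_BT}=1+\frac{\Gamma(2-\alpha)}{2\,\Gamma(1-2\alpha)\sin(\pi\alpha/2)}\,\frac1{(\omega t_{\max})^{1+\alpha}}.\tag{20}$$

The exponent is also read off from MBR, since $M(\tau,\tau)\to1-2^{\alpha-1}$ as $\tau\to0$. Two features of the curve thus give the effective energy without any calibration. For small $\alpha$, Eq. (20) is close to the $\omega^{-1}$ law measured in cells, whereas the two-mode model gives $\omega^{-2}$ [8].

### E. Finitely many modes

The condition on the support in Result 2 cannot simply be dropped. For $a=0$ and finitely many modes, the remaining ambiguity can be described completely. In this case,

$$\Delta x^2(t)=2D_\infty t+\sum_{i=1}^m\Psi_i\big(1-e^{-\lambda_it}\big),\qquad C(\omega)=\frac{2D_\infty}{\omega^2}+\sum_{i=1}^m\frac{\Psi_i\lambda_i}{\lambda_i^2+\omega^2},\tag{21}$$

where only rates with $\Psi_i\ne0$ are listed. Let $\lambda_-$ be the largest rate with $\Psi_i<0$, or zero if there is none. Let $\lambda_+$ be the smallest rate with $\Psi_i>0$, or infinity if there is none. For a trial value $p>0$, let $s_0(p)$ be defined by Eq. (13) with $a=0$.

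**Result 3.** *A model with $a=0$ and activity $p$ reproduces Eq. (21) if and only if*

$$\lambda_-<s_0(p)<\lambda_+\qquad\text{and}\qquad 1+p\,C\big(is_0(p)\big)\le0.\tag{22}$$

*Its medium is then unique and is given by Eq. (14). It has the rates $\lambda_i$ and, if the last inequality is strict, one more mode at $s_0(p)$.*

The proof is in Appendix A 4. The extra mode is invisible in the MSD because $F(s_0)=0$. If the MBR curve has a maximum, both signs of $\Psi_i$ occur, and Eq. (22) bounds the activity from above and below.

The extreme case is plain Brownian motion, $m=0$. Here $s_0=\sqrt{pD_\infty/2}$ and $1+pC(is_0)=-3$, so every $p$ is allowed. These are one-mode RHC models in which horse and cart have equal diffusion coefficients. They have $E_{\rm eff}/k_BT=1+s_0^2/\omega^2$ with arbitrary $s_0$.

One static measurement removes the ambiguity, since $\sigma^2=2D_\infty/J(\infty)^2$. Result 1 then supplies the response at all frequencies.

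## V. Mean Back Relaxation: Dependence on $l$

The experiments of Ref. [8] use a fixed cutoff, for which the statistics of the force matter. We take $a=0$ and Gaussian thermal noise that is independent of $f$. Let $f$ have independent stationary increments with zero mean. It consists of a Brownian part of variance $\epsilon\sigma_G^2$ per unit time and of steps of height $h$ that occur at the rate $\epsilon\Lambda(dh)$. Thus $\sigma^2=\epsilon[\sigma_G^2+\int h^2\Lambda(dh)]$, and $E_0\propto\epsilon$.

A unit step at time $-u$ adds $d_u=J(u)-J(u-\tau)$ to $d$ and $b_u=J(u+t)-J(u)$ to $b$. Without activity, $d$ has the variance $\delta^2=2k_BTJ(\tau)$, and MBR equals

$$M_0=\frac12\left[1-\frac{J(t+\tau)-J(t)}{J(\tau)}\right]\ge0.$$

In Appendix A 5 we show that, for fixed $l>0$,

$${\rm MBR}(\tau,t,l)=M_0-\epsilon\,S(\tau,t,l)+\mathcal O(\epsilon^2),\tag{23}$$

$$S=\frac1{\delta^2}\int_0^\infty\! du\;d_u\,(b_u+M_0d_u)\left[\sigma_G^2+\int\Lambda(dh)\,h^2\,g_l(hd_u)\right].\tag{24}$$

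The cutoff enters only through

$$g_l(v)=e^{-v^2/2\delta^2}\left\langle\frac{\sinh(\xi v/\delta^2)}{\xi v/\delta^2}\right\rangle_{|\xi|>l},\tag{25}$$

where $\xi$ is a centered Gaussian variable of variance $\delta^2$, conditioned on $|\xi|>l$. If $J(\infty)<\infty$, these formulas also hold for $t\to\infty$, where $M_0=\frac12$.

The relation between $E_0$ and MBR is therefore linear at weak activity for every $l$, with a slope proportional to $1/S$. The function $\sinh(x)/x$ grows strictly and without bound with $|x|$. Hence $g_l(v)$ grows strictly and without bound with $l$, for every $v\neq0$. All other factors in Eq. (24) are positive and independent of $l$.

*If the force has any steps at all, the magnitude of the slope thus decreases strictly with $l$ and tends to zero. For a Brownian force it is constant.* This answers the question of Ref. [8] for this class of forces. It also shows that a slope calibrated at one cutoff need not be valid at another.

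## VI. Discussion

The linear relation of Refs. [7,8] uses the plateau of MBR and a calibrated slope to estimate one amplitude. We have shown that the whole curve contains much more. The crossover rate separates the modes that raise MBR from those that lower it. For a continuous relaxation spectrum, this rate can be located in the passive data, together with the persistence rate of the force. A sum rule then gives the activity, and a spectral factorization gives the response and the effective energy.

This does not contradict Refs. [10,11]. Their equivalent models lie outside the class of Eqs. (5) and (6) whenever Result 2 applies. Result 3 shows how the ambiguity returns when the relaxation spectrum has a gap at the crossover rate.

The results have limits. They assume a linear medium and the force spectrum in Eq. (6), and a power law medium reproduces the measured $\omega^{-1}$ law only approximately. Results 2 and 3 concern exact averages. Large Hankel matrices are sensitive to noise, and we have not determined how much data a given accuracy requires. With noisy data, Eq. (19) or a parametric form such as Eq. (20) is the natural starting point. We have not analyzed experimental data. The measurements of Ref. [7] contain both passive trajectories and response functions, and would allow a direct test of Eqs. (13) and (14).

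## Appendix A: Methods

### 1. Mean squared displacement and shapes of MBR

In the units of Eq. (7), Eq. (6) reads

$$pC(\omega)=2\int\frac{\varrho(d\lambda)}{\lambda^2+\omega^2}+\frac{|K(i\omega)|^2}{\omega^2+a^2}.\tag{A1}$$

Integrating the identity

$${\rm Re}\,\frac1{(\lambda+i\omega)(\lambda'-i\omega)}=\frac1{\lambda+\lambda'}\left[\frac{\lambda}{\lambda^2+\omega^2}+\frac{\lambda'}{\lambda'^2+\omega^2}\right]$$

over $\varrho(d\lambda)\varrho(d\lambda')$ gives $|K(i\omega)|^2=2\int\varrho(d\lambda)\,\lambda K(\lambda)/(\lambda^2+\omega^2)$. Therefore

$$pC(\omega)=2\int\frac{\varrho(d\lambda)}{\lambda^2+\omega^2}\left[1+\frac{\lambda K(\lambda)}{\omega^2+a^2}\right].\tag{A2}$$

All integrands are positive, so integrals may be exchanged. Partial fractions and $\frac2\pi\int_0^\infty\frac{1-\cos\omega t}{\lambda^2+\omega^2}d\omega=e_\lambda(t)$ yield Eq. (9).

Now let $a=0$. A finite MSD is equivalent to $\int_{\lambda<1}K\,d\varrho<\infty$. Equation (10) follows from $e_\lambda(t)+e_\lambda(\tau)-e_\lambda(t+\tau)=\lambda e_\lambda(t)e_\lambda(\tau)$, and it converges absolutely. If $J(\infty)<\infty$, Eq. (9) can be split as

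$$p\,\Delta x^2(t)=K(0)^2\,t+2\int\varrho(d\lambda)\,\frac{F(\lambda)}{\lambda}\,e_\lambda(t),\tag{A3}$$

because $2\int\varrho(d\lambda)K(\lambda)/\lambda=K(0)^2$ by symmetrization. This gives $D_\infty$ and, by dominated convergence, the value of $M(\tau,\infty)$ used in Section IV A.

For the shapes we use the argument behind Descartes' rule of signs. From Eq. (10),

$$\partial_t\big[e^{s_0t}\,\partial_tM\big]=-\frac1{p\,\Delta x^2(\tau)}\int\varrho(d\lambda)\,(\lambda-s_0)F(\lambda)\,e_\lambda(\tau)\,e^{(s_0-\lambda)t}\le0 .$$

The inequality is strict unless $\varrho$ is concentrated at $s_0$, in which case $M\equiv0$. So $\partial_tM$ changes sign at most once, from positive to negative.

Next, $\partial_\tau\ln e_\lambda(\tau)=\lambda/(e^{\lambda\tau}-1)$ decreases with $\lambda$. The ratio $e_\lambda(\tau)/e_{s_0}(\tau)$ therefore decreases with $\tau$ where $F(\lambda)>0$, and increases where $F(\lambda)<0$. Hence $M(\tau,t)\Delta x^2(\tau)/e_{s_0}(\tau)$ is nonincreasing in $\tau$, which proves the statement on the sign of $M$.

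### 2. Sum rule and response function

Define $R(s)=F(s)/(s-a^2/s)$. Write $K(i\omega)=K'-iK''$ and $\eta=(\omega^2+a^2)/\omega$, so that $K''=p\,k_BT\chi''$. Then $R(i\omega)=1+(K''+iK')/\eta$, and Eq. (A1) gives

$$|R(i\omega)|^2=1+\frac{2K''}{\eta}+\frac{|K|^2}{\eta^2}=1+L(\omega),\qquad {\rm Re}\,R(i\omega)=1+\frac{K''}\eta .\tag{A4}$$

The modulus of $R$ on the imaginary axis is thus known from $C$. To find its phase we need the zeros of $F$. We have

$${\rm Im}\,F(s)={\rm Im}\,s\left[1+\frac{a^2}{|s|^2}+\int\frac{\varrho(d\lambda)}{|s+\lambda|^2}\right],$$

so $F$ has no zeros off the real axis. Its only zero with ${\rm Re}\,s\ge0$, $s\neq0$, is the simple zero $s_0$. The function

$$G(s)=R(s)\,\frac{(s+s_0)(s-a)}{(s-s_0)(s+a)}=\frac{s\,(s+s_0)\,F(s)}{(s-s_0)(s+a)^2}\tag{A5}$$

is therefore analytic and nonzero in this region. It is positive for $s>0$, and $|G(i\omega)|^2=1+L(\omega)$.

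For ${\rm Re}\,s\ge0$ we have $|K(s)|\le\sqrt2K(|s|)$, which controls the two ends:

- As $|s|\to\infty$, $K\to0$ and $G\to1$.
- As $s\to0$, $sK(s)\to0$. For $a>0$ this gives $G\to1$.
- For $a=0$ and $|s|\le1$, we also have ${\rm Re}\,K(s)\ge\int\varrho(d\lambda)\,\lambda/(1+\lambda)^2>0$. For small $|s|$, $|F|$ then lies between a positive constant and a constant times $1/|s|$.

So $\ln|G|$ is harmonic in the right half plane, vanishes at infinity, and has at most a logarithmic singularity at one boundary point. By the Phragmén–Lindelöf principle, it equals the Poisson integral of its boundary values. This gives

$$\ln G(s)=\frac s\pi\int_0^\infty\frac{\ln[1+L(u)]}{s^2+u^2}\,du\tag{A6}$$

for $s>0$, and for ${\rm Re}\,s>0$ by analytic continuation. Solving Eq. (A5) for $F$ and using Eq. (8) yields Eq. (14).

Multiply Eq. (A6) by $s$ and let $s\to\infty$ along the real axis. The left side tends to $2(s_0-a)$, because $s\ln R(s)\to0$. The right side tends to $\frac1\pi\int_0^\infty\ln(1+L)\,du$ by monotone convergence. This is Eq. (13).

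Finally, Eq. (2) reads $E_{\rm eff}/k_BT=\eta L/(2K'')$. With Eq. (A4), this is Eq. (15) for $\varphi=\arg R(i\omega)$. Equation (16) follows from Eqs. (A5) and (A6) as $s\to i\omega$. The principal value exists because $L$ is smooth for $\omega>0$.

### 3. Continuous spectra

Write $z=e^{-\lambda\tau}$, $z_a=e^{-a\tau}$ and $z_0=e^{-s_0\tau}$, so that $0<z_0<z_a\le1$. Let $w(\lambda)=(1-z)^2/\lambda$, with $w(0)=0$.

*Moment representation.* Equations (4) and (9) give

$$p\,\Delta x^2(\tau)\,\Delta_n=\int\varrho(d\lambda)\left[w(\lambda)z^n+\lambda K(\lambda)\frac{w(a)z_a^n-w(\lambda)z^n}{\lambda^2-a^2}\right].\tag{A7}$$

The term in $z_a^n$ drops out of the combination

$$z_a\Delta_n-\Delta_{n+1}=\int z^n\,\nu(d\lambda),\qquad \nu=\frac{VF\varrho}{p\,\Delta x^2(\tau)},\qquad V(\lambda)=\frac{(1-z)^2(z_a-z)}{\lambda^2-a^2}>0.\tag{A8}$$

The signed measure $\nu$ is finite, because $VF$ is bounded for small $\lambda$ and is $\mathcal O(1/\lambda)$ for large $\lambda$. Its sign is that of $F(\lambda)$, which is the sign of $z_0-z$.

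*The true rates pass the test.* For $(y_1,y_2)=(z_a,z_0)$, Eq. (A8) gives $B_n=\int z^n(z_0-z)\,\nu(d\lambda)$. These are moments of a positive measure, so all their Hankel matrices are positive semidefinite.

For $a=0$, the right side of Eq. (A7) equals $\int\varrho(d\lambda)\,wFz^n/\lambda$. Since $(z_0-z)F\ge0$, this proves Eq. (19).

*No other pair passes.* Let $(y_1,y_2)$ lie in every $\mathcal A_N$. We use Hamburger's theorem [16]: a real sequence is the moment sequence of a positive measure on the real line if and only if all its Hankel matrices are positive semidefinite. Thus $B_n=\int z^n\Pi(dz)$ with $\Pi\ge0$.

The Cauchy–Schwarz inequality gives $|\Delta_n|\le1$. The $B_n$ are therefore bounded, and $\Pi$ is supported in $[-1,1]$. Evaluating $z_aB_n-B_{n+1}$ in two ways gives

$$\int z^n(z_a-z)\,\Pi(dz)=\int z^n(y_1-z)(y_2-z)\,\nu(d\lambda)\qquad\text{for all }n\ge0.$$

By the Weierstrass theorem, a finite signed measure on $[-1,1]$ is determined by its moments. Hence $(z_a-z)\Pi=(y_1-z)(y_2-z)\nu$ as measures in $z$. Multiplying by $z_a-z$ and using the sign of $\nu$, we obtain

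$$(z_a-z)(z_0-z)(y_1-z)(y_2-z)\ge0\qquad\text{on the support of }\rho.\tag{A9}$$

The support contains an interval around $s_0$, so this polynomial cannot change sign at $z_0$. One of the two trial values therefore equals $z_0$. The other one, $y$, obeys $(z_a-z)(y-z)\ge0$ on the support near $z_a$. For $a>0$ this forces $y=z_a$. For $a=0$ it forces $y\ge1$, so again $y=z_a$.

The intersection of the $\mathcal A_N$ is thus the single point $(z_a,z_0)$. These sets are compact and nested, so their diameters tend to zero. Any other model with the same $\Delta_n$ has its own pair in this intersection, and hence has the same $a$ and $s_0$.

An equilibrium medium of the form (5) cannot reproduce the curve either. Its $\Delta_n$ are moments of a positive measure, which would make $\nu$ nonnegative for $\lambda>a$. But $\nu$ is negative just below $s_0$.

*The spectrum is determined.* Once $a$ is known, Eq. (A8) determines $\nu$, and hence the measure $F\varrho/[p\,\Delta x^2(\tau)]$. Equation (A2) can be rewritten as

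$$p\,(\omega^2+a^2)\,C(\omega)=2\int\varrho(d\lambda)\left[1-\frac{\lambda F(\lambda)}{\lambda^2+\omega^2}\right].$$

The difference of this expression at two frequencies involves only $F\varrho$. So $(\omega^2+a^2)C(\omega)/\Delta x^2(\tau)$ is determined up to an additive constant. The constant is fixed by $\frac2\pi\int_0^\infty C(\omega)(1-\cos\omega\tau)\,d\omega=\Delta x^2(\tau)$.

Equation (13) now fixes $p\,\Delta x^2(\tau)$, and with it $L$. Equations (15) and (16) complete the proof of Result 2.

### 4. Finitely many modes

For $a=0$ we have $L=pC$. Define

$$U(s)=1+pC(is)=1-\frac{2pD_\infty}{s^2}+p\sum_{i=1}^m\frac{\Psi_i\lambda_i}{\lambda_i^2-s^2}.$$

Since $D_\infty>0$, this function has $m+1$ zeros in the variable $s^2$.

*Necessity.* Consider any model with $a=0$ and the MSD (21). By Eq. (10) and uniqueness of Laplace transforms, $F\varrho$ is concentrated on the $\lambda_i$. Hence $\varrho$ consists of weights $\varrho_i>0$ at the $\lambda_i$ and a weight $\varrho_0\ge0$ at $s_0$.

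Equation (A3) gives $p\Psi_i=2\varrho_iF(\lambda_i)/\lambda_i^2$, which implies $\lambda_-<s_0<\lambda_+$. By Result 1, $s_0=s_0(p)$. Equation (A4) continues to the identity $F(s)F(-s)=-s^2U(s)$ between rational functions. As $s\to s_0$, its left side tends to $\varrho_0F'(s_0)\ge0$. Thus $U(s_0)\le0$, with equality exactly when $\varrho_0=0$.

*Sufficiency.* Let $p$ obey Eq. (22), first with $U(s_0)<0$. Order the $\lambda_i$ and $s_0$ as $\mu_1<\dots<\mu_{m+1}$, and set $\mu_{m+2}=\infty$.

At each pole below $s_0$, $U$ jumps from $-\infty$ to $+\infty$. At each pole above $s_0$, it jumps from $+\infty$ to $-\infty$. Also, $U(s_0)<0$ and $U(\infty)=1$. Each interval $(\mu_j,\mu_{j+1})$ therefore contains a zero $\zeta_j$, and these exhaust the zeros. Define

$$F(s)=(s-s_0)\prod_{j=1}^{m+1}\frac{s+\zeta_j}{s+\mu_j}=s+c-\sum_{j=1}^{m+1}\frac{\varrho_j}{s+\mu_j}.\tag{A10}$$

The weights are

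$$\varrho_j=(\mu_j+s_0)(\zeta_j-\mu_j)\prod_{k\ne j}\frac{\zeta_k-\mu_j}{\mu_k-\mu_j},$$

and they are positive because the $\zeta_j$ and $\mu_j$ interlace.

Expansion at large $s$ gives $c=\sum_j\zeta_j-\sum_i\lambda_i-2s_0$. On the other hand, $1+pC=\prod_j(\omega^2+\zeta_j^2)/[\omega^2\prod_i(\omega^2+\lambda_i^2)]$, and $\int_0^\infty\ln(1+\zeta^2/\omega^2)\,d\omega=\pi\zeta$. Equation (13) therefore states precisely that $c=0$.

So $K=s-F$ is a medium of the form (5). It obeys $|F(i\omega)|^2=\omega^2(1+pC)$, and by Eq. (A4) its power spectrum is the given $C$.

If $U(s_0)=0$, the same construction applies, with one of the $\zeta_j$ equal to $s_0$. For $\lambda_-=0$ this is $\zeta_1$. For $\lambda_->0$, $U$ is positive near both ends of $(\lambda_-,\lambda_+)$, so it has a second zero there, counted with multiplicity. In both cases the factor $s+s_0$ cancels in Eq. (A10), and the remaining zeros and poles interlace. Uniqueness of the medium for given $p$ follows from Result 1.

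### 5. Dependence on $l$

Split $b$ and $d$ into thermal and active parts. The Gaussian variable $b_{\rm th}+M_0d_{\rm th}$ has zero mean and is uncorrelated with $d_{\rm th}$. It is therefore independent of $d$, and

$${\rm MBR}-M_0=-\frac{\big\langle(b_{\rm act}+M_0d_{\rm act})\,W(d_{\rm act})\big\rangle}{Z(l)},\qquad W(v)=\left\langle\frac{\theta(|d_{\rm th}+v|-l)}{d_{\rm th}+v}\right\rangle.\tag{A11}$$

The function $W$ is the convolution of a bounded function with a Gaussian, so all its derivatives are bounded. Shifting the Gaussian integral and keeping the even part of the integrand gives $W(v)=Z_0\,v\,g_l(v)/\delta^2$. Here $Z_0$ is the value of $Z(l)$ without activity.

The active parts are integrals of $b_u$ and $d_u$ over the increments of $f$. Increments at positive times are independent of $d$ and average to zero. For the others, we use Gaussian integration by parts and the Mecke formula for Poisson processes [17]. The average in Eq. (A11) then equals

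$$\epsilon\int_0^\infty\! du\,(b_u+M_0d_u)\left[\sigma_G^2\,d_u\langle W'(d_{\rm act})\rangle+\int\Lambda(dh)\,h\,\big\langle W(d_{\rm act}+hd_u)-W(d_{\rm act})\big\rangle\right].\tag{A12}$$

This expression is exact. Since $\langle d_{\rm act}\rangle=0$ and $\langle d_{\rm act}^2\rangle=\mathcal O(\epsilon)$, Taylor's theorem gives

$$|\langle W'(d_{\rm act}+v)\rangle-W'(v)|\le\tfrac12\sup|W'''|\,\langle d_{\rm act}^2\rangle=\mathcal O(\epsilon),$$

uniformly in $v$. In the same way, $Z(l)=Z_0+\mathcal O(\epsilon)$.

Setting $d_{\rm act}=0$ in Eq. (A12) thus causes an error of order $\epsilon^2\int_0^\infty d_u(b_u+M_0d_u)\,du$. This integral is finite by the Cauchy–Schwarz inequality, because the MSD is finite. With $W(0)=0$ and $W'(0)=Z_0/\delta^2$, we obtain Eqs. (23) and (24).

If $J(\infty)<\infty$, then $b_u\le J(\infty)$ and $\int_0^\infty d_u\,du=\tau J(\infty)$. The error bound is then uniform in $t$, and the limit $t\to\infty$ follows by dominated convergence.
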